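# The Integral Cohomology of Certain $p$-Groups, Revisited

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $p$ be an odd prime. For each $n\geq 3$ there are two non-abelian groups of order $p^n$ that are central extensions of a cyclic group by $C_p\oplus C_p$, denoted $P(n)$ and $M(n)$. The central calculation of Leary's thesis [Le2], on which its chapters three to five rest, gives their integral cohomology rings and the action of automorphisms on these rings. We give a simpler proof of this result in full, that is, of theorems 2·2, 2·3 and 2·6 of [Le2]. The mod-$p$ calculations and the applications in the thesis are not treated here.

The case $n=3$ is due to Lewis [Lew]. Thomas calculated the ring for $M(n)$ and showed that Chern classes generate in even degrees [Th1], [Th2]. Leary's proof for $P(n)$, also published in [Le1], follows a suggestion of Kropholler and Huebschmann and embeds the groups in a one-dimensional Lie group $\widetilde P$. He finds the differentials $d_3$ and $d_{2p-1}$ for the central extension $S^1\to\widetilde P\to C_p\oplus C_p$, the second by means of a Steenrod power, and then derives the relations one family at a time. The product of the two odd generators takes a further spectral sequence, with mod-$p$ coefficients, and an operation of Araki and Vasquez.

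Section one recalls the embedding. Section two contains the simplification. We filter $\widetilde P$ by a maximal abelian subgroup instead of by its centre. A triangular matrix shows that the $E_2$ page lies in even degrees, so there is no differential to calculate. It follows, before any product has been found, that the cohomology of $\widetilde P$ is detected on its maximal abelian subgroups. The relations, the Chern classes and the action of automorphisms can then all be read from one formula.

Section three passes to the finite groups by the Gysin sequence, as Leary does. The product of the odd generators vanishes for $n>3$ by a short transfer argument. For $n=3$ we use Lewis's method to show that it is non-zero. Section four is not needed for the proof. It identifies, up to sign, a constant that is left undetermined in [Le2].

Spectral sequences for a maximal subgroup of the finite group $P(3)$ were studied in [Lew] and [Si]. The vanishing of $H^1(C_p;-)$ as a test for evenness was used by Kriz in Morava $K$-theory [Kr]. The restrictions of Chern classes that we need appear in [Le2, proposition 2·8] and [HU]; we derive them again. Sections one to three assume only the cohomology of cyclic groups, the Lyndon–Hochschild–Serre and Gysin sequences, the Whitney formula, and the usual formulae for corestriction [Br], [Ev].

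We write $H^*(G)$ for $H^*(\mathrm BG;\mathbb Z)$, and identify a character $G\to S^1$ with its first Chern class in $H^2(G)$. Presentations of rings are as graded-commutative rings, and $[g,h]=g^{-1}h^{-1}gh$.

## 1. The Groups.

Put $\omega=e^{2\pi i/p}$. Let $\widetilde P\subset U(p)$ be generated by the scalars $S^1$ and the matrices
$$A:e_k\mapsto e_{k-1},\qquad B:e_k\mapsto\omega^ke_k\qquad(k\in\mathbb Z/p).$$
Then $A^p=B^p=1$ and $[A,B]=\omega$, and the centre is $S^1$. Let $\rho$ be the defining representation. Since $p$ is odd, $(AB^s)^p=1$ for all $s$, and $\det A=\det B=1$. Define characters of $\widetilde P$ by
$$\alpha(zA^rB^s)=\omega^r,\qquad\beta(zA^rB^s)=\omega^s,\qquad\chi_1(zA^rB^s)=z^p.$$
Thus $\chi_1=\det\rho=c_1(\rho)$.

Fix $n\geq3$ and put $q=p^{n-3}$, $C=e^{2\pi i/p^{n-2}}$ and $D=e^{2\pi i/p^{n-1}}B^{-1}$. Checking relations and comparing orders gives
$$\begin{aligned}
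\operatorname{Ker}(q\chi_1)&=P(n)=\langle A,B,C\mid A^p=B^p=C^{p^{n-2}}=1,\ C\text{ central},\ [A,B]=C^{p^{n-3}}\rangle,\\
\operatorname{Ker}(q\chi_1+\beta)&=M(n)=\langle A,D\mid A^p=D^{p^{n-1}}=1,\ [D,A]=D^{p^{n-2}}\rangle.
\end{aligned}$$

Let $G$ be either group, and let $\varepsilon$ be the character displayed with it. Then $\widetilde P=S^1G$, and $S^1\cap G=\langle C\rangle$ is the centre of $G$. The map $\mathrm BG\to\mathrm B\widetilde P$ is a circle bundle with Euler class $\varepsilon$. Its Gysin sequence is an exact sequence of $H^*(\widetilde P)$-modules
$$\cdots\to H^{m-2}(\widetilde P)\xrightarrow{\ \varepsilon\ }H^m(\widetilde P)\xrightarrow{\operatorname{Res}}H^m(G)\xrightarrow{\ \partial\ }H^{m-1}(\widetilde P)\to\cdots,$$
where $\partial$ is integration along the fibre.

An automorphism $\varphi$ of $G$ with $\varphi(C)=C^j$ extends to the endomorphism $zg\mapsto z^j\varphi(g)$ of $\widetilde P$. This has degree $j$ on the fibre $\widetilde P/G$, so
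$$\varphi^*\varepsilon=j\varepsilon,\qquad\partial\varphi^*=j\varphi^*\partial.\tag{1}$$

## 2. The Cohomology of $\widetilde P$.

**The maximal abelian subgroups.** Let $g\in\widetilde P$ be non-central of order $p$, and put $K_g=S^1\times\langle g\rangle$. This is a normal subgroup of index $p$, with cohomology
$$L=\mathbb Z[\tau,\gamma]/(p\gamma),\qquad\text{where }\ \tau(zg^k)=z,\quad\gamma(zg^k)=\omega^k.$$
Write $r_g:H^*(\widetilde P)\to L$ for restriction. Since $g$ is conjugate to $\omega g$, a suitable generator of $\widetilde P/K_g$ acts on $L$ by
$$\sigma:\tau\mapsto\tau+\gamma,\qquad\gamma\mapsto\gamma.$$
Put
$$N=1+\sigma+\cdots+\sigma^{p-1},\qquad\bar\zeta=\prod_{k=0}^{p-1}(\tau+k\gamma)=\tau^p-\gamma^{p-1}\tau.$$
Modulo $p$, the sum $\sum_{k=0}^{p-1}k^l$ is $0$ for $0<l<p-1$ and is $-1$ for $l=p-1$. Hence
$$N\tau^i=p\tau^i\quad(0\leq i<p-1),\qquad N\tau^{p-1}=p\tau^{p-1}-\gamma^{p-1}.\tag{2}$$

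**Lemma 2·1.** *We have $\operatorname{Ker}N=\operatorname{Im}(\sigma-1)$. The fixed ring $L^\sigma$ is spanned by the elements $\bar\zeta^k\gamma^j$ and $\bar\zeta^kN\tau^i$, where $j,k\geq0$ and $0<i<p$. The quotient $L^\sigma/NL$ is spanned by the $\bar\zeta^k\gamma^j$ with $j<p$.*

*Proof.* Since $\bar\zeta$ is monic in $\tau$, the ring $L$ is free on $1,\tau,\ldots,\tau^{p-1}$ over the fixed subring $S=\mathbb Z[\bar\zeta,\gamma]/(p\gamma)$. The $S$-linear map $\sigma-1$ kills $S+pL$, and sends $\tau^i$ to $i\gamma\tau^{i-1}$ plus terms of lower degree in $\tau$. So it induces a map
$$L/(S+pL)\longrightarrow W=\gamma S\oplus\gamma S\tau\oplus\cdots\oplus\gamma S\tau^{p-2}.$$
Both sides are free over $S/pS$, with bases $\tau^i$ and $\gamma\tau^{i-1}$ for $0<i<p$. The matrix is triangular with diagonal $1,2,\ldots,p-1$, so it is invertible. Therefore $L^\sigma=S+pL$ and $\operatorname{Im}(\sigma-1)=W$.

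For $f=\sum_{i<p} f_i\tau^i$ with $f_i\in S$, equation (2) gives $Nf=pf-\gamma^{p-1}f_{p-1}$. Suppose that $Nf=0$. Reducing modulo $\gamma$ shows that every $f_i$ lies in $\gamma S$. Then $pf=0$, so $\gamma^{p-1}f_{p-1}=0$, and so $f_{p-1}=0$. Thus $\operatorname{Ker}N\subseteq W$, and the reverse inclusion is automatic.

The two spanning sets come from $L^\sigma=S+pL$, equation (2), and $\gamma^p=-N(\gamma\tau^{p-1})$. ∎

**The generators.** Let $K=K_B=\operatorname{Ker}\alpha$, and define
$$\zeta=c_p(\rho),\qquad\chi_i=\operatorname{Cor}_K^{\widetilde P}(\tau^i)\quad(0<i<p-1),\qquad\chi_{p-1}=\operatorname{Cor}_K^{\widetilde P}(\tau^{p-1})-\alpha^{p-1}.$$
The formula $c_i(\rho)=\frac1p\binom pi\chi_i$, proved below, shows that this $\chi_1$ is the character of section one. Any other character of $K$ extending the identity of $S^1$ is conjugate to $\tau$, so gives the same classes. For the same reason $\rho=\operatorname{Ind}_K^{\widetilde P}\tau$ is the only irreducible representation in which each $z\in S^1$ acts as the scalar $z$.

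We claim that, for every $g$,
$$r_g\alpha=a\gamma,\qquad r_g\beta=b\gamma,\qquad r_g\chi_i=N\tau^i,\qquad r_g\zeta=\bar\zeta,\tag{3}$$
where $(a,b)\neq(0,0)$ in $\mathbb F_p^2$ is defined by $g\in S^1A^aB^b$.

The first two formulae are clear. For the third, apply the double coset formula to $r_g\operatorname{Cor}_K^{\widetilde P}(\tau^i)$. If $a=0$ then $K_g=K$, and we get $N\tau^i$. If $a\neq0$ we get $\operatorname{Cor}_{S^1}^{K_g}(\tau^i)=p\tau^i$, while $r_g\alpha^{p-1}=\gamma^{p-1}$, so (2) applies. Finally, $\rho$ restricts to $K_g$ as the sum of the $p$ conjugates of $\tau$, so its total Chern class restricts to
$$r_gc(\rho)=\prod_{k=0}^{p-1}(1+\tau+k\gamma)=(1+\tau)^p-\gamma^{p-1}(1+\tau).\tag{4}$$
The term of top degree is $\bar\zeta$.

**Lemma 2·2.** *The group $H^*(\widetilde P)$ is the direct sum of infinite cyclic groups generated by*

(a) $\ \zeta^k$ *and* $\zeta^k\chi_i\quad(k\geq0,\ 0<i<p)$,

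*and groups of order $p$ generated by*

(b) $\ \zeta^k\beta^j\quad(k\geq0,\ j>0)$,

(c) $\ \zeta^k\alpha^j\beta^i\quad(k\geq0,\ j>0,\ 0\leq i<p)$.

*A class killed by every $r_g$ is zero.*

*Proof.* The spectral sequence of $K\to\widetilde P\to C_p$ has $E_2^{s,*}=H^s(C_p;L)$. The odd columns are $\operatorname{Ker}N/\operatorname{Im}(\sigma-1)$, which is zero, and $L$ lies in even degrees. So $E_2=E_\infty$. Column $0$ is $L^\sigma$, and for $j>0$ column $2j$ is $\alpha^j\cdot(L^\sigma/NL)$. By lemma 2·1 and (3), the classes (a) and (b) span column $0$, and the classes (c) span the other columns. Hence they span $H^*(\widetilde P)$. Those in (b) and (c) are killed by $p$.

Now suppose that a linear combination of these classes is killed by every $r_g$. Setting $\gamma=0$ kills (b) and (c), and sends (a) to the independent elements $\tau^{pk}$ and $p\tau^{pk+i}$. So the coefficients of (a) vanish. Next, $r_B$ kills (c) and sends (b) to the elements $\bar\zeta^k\gamma^j$, so the coefficients of (b) vanish modulo $p$.

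Finally, for $g=AB^s$ the map $r_g$ sends $\zeta^k\alpha^j\beta^i$ to $s^i\bar\zeta^k\gamma^{i+j}$. For fixed $k$ and $i+j$, the coefficients of (c) are therefore those of a polynomial in $s$ of degree less than $p$ that vanishes on $\mathbb F_p$. So they too vanish modulo $p$. ∎

**Theorem 2·3** (Leary). *The ring $H^*(\widetilde P)$ has generators $\alpha,\beta$ of degree $2$, $\chi_i$ of degree $2i$ for $0<i<p$, and $\zeta$ of degree $2p$. Its defining relations are*
$$p\alpha=p\beta=0,\qquad\alpha^p\beta=\beta^p\alpha,$$
$$\alpha\chi_i=\beta\chi_i=0\quad(i<p-1),\qquad\alpha\chi_{p-1}=-\alpha^p,\qquad\beta\chi_{p-1}=-\beta^p,$$
$$\chi_i\chi_j=\begin{cases}p\chi_{i+j}&i+j<p,\\ p^2\zeta&i+j=p,\\ p\zeta\chi_{i+j-p}&p<i+j<2p-2,\\ p\zeta\chi_{p-2}+\alpha^{2p-2}+\beta^{2p-2}-\alpha^{p-1}\beta^{p-1}&i=j=p-1.\end{cases}$$
*We have $c_i(\rho)=\frac1p\binom pi\chi_i$ for $0<i<p$, and the ring is generated by Chern classes.*

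*Let $\varphi$ be an endomorphism of $\widetilde P$ that acts on $S^1$ by $z\mapsto z^j$, with $j$ prime to $p$. (For an automorphism, $j=\pm1$.) Then $\varphi^*\chi_i=j^i\chi_i$ and $\varphi^*\zeta=j^p\zeta$, and $\varphi$ acts on $\alpha$ and $\beta$ as it does on characters.*

*Proof.* By lemma 2·2 an identity may be checked after the substitution (3). The first two lines of relations then follow from $p\gamma=0$, $a^p=a$ and $b^p=b$. In the first three cases of the formula for $\chi_i\chi_j$, both sides become $p^2\tau^{i+j}$. In the last case both become $p^2\tau^{2p-2}+\gamma^{2p-2}$, because $(a,b)\neq(0,0)$. The relations reduce every monomial in the generators to a combination of (a), (b) and (c), and they make $p$ annihilate (b) and (c). So they are defining relations.

Comparing (4) with (2) gives the formula for $c_i(\rho)$. Thus $\chi_1=c_1(\rho)$, and for $i>1$ the classes $c_i(\rho)$ and $\chi_1\chi_{i-1}$ are coprime multiples of $\chi_i$. By induction each $\chi_i$ is a polynomial in Chern classes.

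The element $\varphi(g)$ is again non-central of order $p$, and $\varphi(zg^k)=z^j\varphi(g)^k$. So $r_g\varphi^*$ is $r_{\varphi(g)}$ followed by the substitution $\tau\mapsto j\tau$, $\gamma\mapsto\gamma$. As $j^{p-1}\equiv1$ modulo $p$, this substitution multiplies $N\tau^i$ by $j^i$ and $\bar\zeta$ by $j^p$. ∎

## 3. The Cohomology Rings of $P(n)$ and $M(n)$.

Write $R=H^*(\widetilde P)$, and let $I$ be the span of (b) and (c). This is the kernel of restriction to $S^1$. It satisfies $\chi_1I=0$, and it is isomorphic to the ideal $(\alpha,\beta)$ of
$$\mathbb F_p[\alpha,\beta,\zeta]/(\alpha^p\beta-\beta^p\alpha).$$
Since $R$ lies in even degrees, the Gysin sequence gives
$$H^{\rm ev}(G)=R/\varepsilon R,\qquad\partial:H^{\rm od}(G)\xrightarrow{\ \cong\ }\operatorname{Ann}_R(\varepsilon).\tag{5}$$
The class $\varepsilon$ has non-zero image in the domain $H^*(S^1)$, so $\operatorname{Ann}_R(\varepsilon)\subseteq I$.

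We keep the names of classes in $R$ for their restrictions to $G$. Then $\alpha$, $\beta$ and $\chi_1$ are the restricted characters, $\zeta=c_p(\rho)$, and $c_i(\rho)=\frac1p\binom pi\chi_i$. Since $GK=\widetilde P$, the double coset formula has a single term. So the definition of $\chi_i$ by corestriction holds with $G$ and $G\cap K$ in place of $\widetilde P$ and $K$. Here $G\cap K$ is $\langle B,C\rangle$ for $P(n)$, and $\langle D\rangle$ for $M(n)$.

For $P(n)$ we have $\operatorname{Ann}_R(\varepsilon)=I$. Define $\mu,\nu\in H^3(P(n))$ by
$$\partial\mu=\beta,\qquad\partial\nu=\alpha.$$
By (5), $p\mu=p\nu=0$ and $\alpha\mu=\beta\nu$. When $p=3$ we let $\chi_3$ stand for $3\zeta$ in the next two statements.

**Lemma 3·1.** *If $n>3$ then $\mu\nu=0$. If $n=3$ then $\mu\nu=\lambda\chi_3$ for some $\lambda\in\mathbb F_p^\times$.*

*Proof.* Let $n>3$. The map $\mathrm BP(n-1)\to\mathrm BP(n)$ is a fibrewise $p$-fold covering of circle bundles over $\mathrm B\widetilde P$. Hence $\partial\operatorname{Cor}=\partial$ and $\partial\operatorname{Res}=p\partial$. By (5), $\mu$ is the corestriction of the class $\mu'$ of the same name for $P(n-1)$, and $\operatorname{Res}\nu=0$. So $\mu\nu=\operatorname{Cor}(\mu'\operatorname{Res}\nu)=0$.

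Let $n=3$. By lemma 2·2, $\mu\nu=\lambda\chi_3+\theta$ with $\lambda\in\mathbb Z$ and $\theta\in I$. (For $p=3$ this uses $3\mu\nu=0$ and $\chi_1R^4=9\mathbb Z\zeta$.) Since $\mu^2=\nu^2=0$ and $\alpha\mu=\beta\nu$, both $\alpha$ and $\beta$ annihilate $\mu\nu$. They also annihilate $\chi_3$. Now $I\cap\chi_1R=0$, since $\chi_1I=0$ and $R/I$ is a domain. Hence $\alpha\theta=\beta\theta=0$ holds in $R$. Each $r_g\theta$ then lies in $\gamma L$ and is killed by $\gamma$, so it is zero. Thus $\theta=0$. Also $p\chi_3=\chi_1\chi_2=0$ in $H^*(P(3))$, so $\lambda$ may be read modulo $p$.

To see that $\mu\nu\neq0$, let $V=\langle B,C\rangle$, the kernel of $p\tau$ on $K$. The Gysin sequence of $V\subset K$ gives $H^{\rm ev}(V)=L/(p\tau)$ and $\partial:H^{\rm od}(V)\cong\gamma L$, compatibly with restriction from $P(3)$. So $\nu$ restricts to zero, and $\mu$ restricts to the class with image $\gamma$. Multiplication by this invariant class is an isomorphism $H^2(V)\to H^5(V)$ of $C_p$-modules.

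In the spectral sequence of $V\to P(3)\to C_p$ we have $E_2^{3,0}=E_2^{2,1}=0$, so $\nu$ is represented by a non-zero element of $E_2^{1,2}$. Its product with $\mu$ is therefore non-zero in $E_2^{1,5}$. No differential lands in column $1$, so $\mu\nu\neq0$. ∎

**Theorem 3·2** (Leary). *The ring $H^*(P(n))$ is generated by $\alpha,\beta,\chi_1,\ldots,\chi_{p-1},\zeta,\mu,\nu$. Its defining relations are those of theorem 2·3 together with*
$$p^{n-3}\chi_1=0,\qquad p^{n-2}\chi_i=0,\qquad p^{n-1}\zeta=0,\qquad p\mu=p\nu=0,$$
$$\alpha\mu=\beta\nu,\qquad\alpha^p\mu=\beta^p\nu,$$
$$\mu\chi_i=\nu\chi_i=0\quad(i<p-1),\qquad\mu\chi_{p-1}=-\beta^{p-1}\mu,\qquad\nu\chi_{p-1}=-\alpha^{p-1}\nu,$$
$$\mu\nu=0\quad(n>3),\qquad\mu\nu=\lambda\chi_3\ \text{ with }\lambda\in\mathbb F_p^\times\quad(n=3).$$
*The even subring is generated by Chern classes. An automorphism with $C\mapsto C^j$, $\alpha\mapsto n_1\alpha+n_2\beta$ and $\beta\mapsto n_3\alpha+n_4\beta$ acts by*
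$$\chi_i\mapsto j^i\chi_i,\qquad\zeta\mapsto j^p\zeta,\qquad\mu\mapsto j(n_4\mu+n_3\nu),\qquad\nu\mapsto j(n_2\mu+n_1\nu).$$

*Proof.* By (5) the even part is $R/(q\chi_1)$. The relations $pq\chi_i=0$ and $p^2q\zeta=0$ are multiples of $q\chi_1=0$.

The odd part is the $R$-module $I$, with generators $\nu,\mu$ corresponding to $\alpha,\beta$. In the polynomial ring $\mathbb F_p[\alpha,\beta,\zeta]$ the ideal $(\alpha,\beta)$ has the single defining relation $\alpha\mu=\beta\nu$. Passing to $I$ adds $\alpha^p\mu=\beta^p\nu$, and theorem 2·3 gives the action of the $\chi_i$. The only remaining product is $\mu\nu$, which is given by lemma 3·1.

The assertions about Chern classes and automorphisms follow from theorem 2·3 and equation (1). ∎

**Theorem 3·3** (Thomas, Leary). *The ring $H^*(M(n))$ is generated by $\alpha,\chi_1,\ldots,\chi_{p-1},\zeta$ and a class $\eta$ of degree $2p+1$. Its defining relations are*
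$$p\alpha=p\eta=0,\qquad p^{n-2}\chi_i=0,\qquad p^{n-1}\zeta=0,$$
$$\alpha\chi_i=\eta\chi_i=0\quad(i<p-1),\qquad\alpha\chi_{p-1}=-\alpha^p,\qquad\eta\chi_{p-1}=-\alpha^{p-1}\eta,$$
*and the formulae of theorem 2·3 for $\chi_i\chi_j$ with the terms in $\beta$ omitted. The even generators are multiples of Chern classes of irreducible representations. An automorphism with $D^p\mapsto D^{pj}$ and $\alpha\mapsto n_1\alpha+n_2p^{n-3}\chi_1$ acts by*
$$\chi_i\mapsto j^i\chi_i,\qquad\zeta\mapsto j^p\zeta,\qquad\eta\mapsto jn_1\eta.$$

*Proof.* The even part is obtained from $R$ by setting $\beta=-q\chi_1$. The relations for $p\beta$ and for $\beta\chi_i$ with $i<p-1$ become $pq\chi_i=0$ for all $i$. Then $\beta^2=\alpha\beta=0$. So the relation for $\beta\chi_{p-1}$ becomes $p^2q\zeta=0$, and $\beta$ drops out of the other relations. The integers $\frac1p\binom pi$ are prime to $p$, so each $\chi_i$ is a multiple of $c_i(\rho)$.

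On $I$ the class $\varepsilon$ acts as $\beta$. So $\operatorname{Ann}_R(\varepsilon)$ is the free $\mathbb F_p[\alpha,\zeta]$-module on $\kappa=\alpha^p-\alpha\beta^{p-1}$. Define $\eta$ by $\partial\eta=\kappa$. Since $\alpha$ divides $\kappa$, the $\chi_i$ act on $\eta$ as stated, and $\eta^2=0$ because $\eta$ has odd degree and odd order.

Extend an automorphism to $\widetilde P$ as in section one, noting that $D^p=C$. It multiplies both $\varepsilon$ and $\chi_1$ by $j$, so it sends $\beta$ to $j\beta$. It sends $\alpha$ to $n_1\alpha-n_2\beta$, and hence $\kappa$ to $n_1\kappa$. Now apply (1) and theorem 2·3. ∎

## 4. The Constant $\lambda$.

In the remarks after corollary 2·5 of [Le2], the value of $\lambda$ is left open. It can be found by pulling back to a torus.

**Proposition 4·1.** *For $p>3$ we have $2\mu\nu=\pm\chi_3$ in $H^6(P(3))$.*

*Proof.* Let $\widetilde\Gamma$ and $\Gamma$ be the pullbacks of $\widetilde P$ and $P(3)$ along the map $\mathbb Z^2\to\widetilde P/S^1$ sending the standard basis to $A,B$. Since $H^3(T^2)=0$, we have $\mathrm B\widetilde\Gamma\simeq T^2\times\mathrm BS^1$. Thus $H^*(\widetilde\Gamma)=\Lambda[a,b]\otimes\mathbb Z[t]$, where $a,b$ are dual to the basis and $t$ restricts to $\tau$ on $S^1$. Write
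$$\chi_1=pt+m\,ab.$$
This is the Euler class of $\mathrm B\Gamma\to\mathrm B\widetilde\Gamma$.

In the fundamental group of the part of this circle bundle lying over $T^2$, the commutator of lifts of the basis is the $\pm m$-th power of the fibre. In $\Gamma$ the fibre represents $C^{\pm1}$ and the commutator is $C$. Hence $m\equiv\pm1$ modulo $p$.

The ring $H^*(\widetilde\Gamma)$ is torsion-free and $p^2\chi_3=\chi_1^3$, so $\chi_3=pt^3+3m\,abt^2$. The kernel of $H^6(\widetilde\Gamma)\to H^6(\Gamma)$ is spanned by $pt^3+m\,abt^2$ and $p\,abt^2$. So in $H^6(\Gamma)$ the class $abt^2$ has order $p$, and
$$\chi_3=2m\,abt^2.$$

The torsion classes $\alpha,\beta$ vanish in $H^*(\widetilde\Gamma)$. By the Gysin sequence, $\mu$ and $\nu$ pull back to combinations of $at$ and $bt$, which are killed by $p$ in $H^3(\Gamma)$. To find the coefficients of $at$, consider $U=\langle A,C\rangle\subset K_A$. As for $V$ above, $\partial$ is injective on $H^3(U)$, so $\mu|_U=0$ and $\nu|_U$ is determined by $\partial(\nu|_U)=\gamma$.

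Let $y,u\in H^1(U;\mathbb F_p)$ be dual to $A,C$, and let $\delta$ be the integral Bockstein. The class $y$ extends to $K_A$ with $\delta y=\pm\gamma$, and $\partial u=\pm1$. Hence $\nu|_U=\pm\delta(yu)$. On the subgroup $\mathbb Z\times\langle C\rangle$ of $\Gamma$ over $U$, the class $b$ vanishes and $y$ lifts to the integral class $a$. So $\nu$ becomes $\pm a\,\delta u=\pm at$, which has order $p$ there, while $\mu$ becomes zero.

Repeating this with $B$ in place of $A$ shows that $\nu=\pm at$ and $\mu=\pm bt$ in $H^3(\Gamma)$. Thus $\mu\nu=\pm abt^2$, and lemma 3·1 gives $2m\lambda\equiv\pm1$ modulo $p$. ∎

**Remarks.** The sign depends on a convention, and we have not traced it. Negating the identification of characters with classes in $H^2$ negates $\chi_3$ and leaves $\mu\nu$ unchanged.

## References.

[Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[Ev] L. Evens, *The Cohomology of Groups*, Oxford University Press, 1991.

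[HU] I. Hambleton and Ö. Ünlü, Free actions of extraspecial $p$-groups on $S^n\times S^n$, arXiv:math/0701558.

[Kr] I. Kriz, Morava $K$-theory of classifying spaces: some calculations, *Topology* **36** (1997) 1247–1273.

[Le1] I. J. Leary, The integral cohomology rings of some $p$-groups, *Math. Proc. Cambridge Philos. Soc.* **110** (1991) 25–32.

[Le2] I. J. Leary, *The Cohomology of Certain Groups*, revised thesis, 1992, arXiv:0711.5020.

[Lew] G. Lewis, The integral cohomology rings of groups of order $p^3$, *Trans. Amer. Math. Soc.* **132** (1968) 501–529.

[Si] S. F. Siegel, The spectral sequence of a split extension and the cohomology of an extraspecial group of order $p^3$ and exponent $p$, *J. Pure Appl. Algebra* **106** (1996) 185–198.

[Th1] C. B. Thomas, Chern classes and metacyclic $p$-groups, *Mathematika* **18** (1971) 196–200.

[Th2] C. B. Thomas, Riemann–Roch formulae for group representations, *Mathematika* **20** (1973) 253–262.
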